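\documentclass[prd,preprint,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eb}{\bar{\epsilon}}

\begin{document}

\title{Singularity resolution and regular black hole formation in inhomogeneous, nonspherical collapse with a running gravitational constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada, Chen and Mandal found that a gravitational constant running as $G(\epsilon)\sim\epsilon^{-\alpha}$ resolves the singularity of a homogeneous collapsing ball for $\alpha>1$. Their static exterior is obtained by matching and does not solve their field equations. For dust, we remove both the assumption of homogeneity and this inconsistency. We construct a smooth, generally covariant action that has their interior and their exterior as solutions, and show that it is solved exactly by a family of Szekeres metrics with five free functions and, in general, no continuous symmetry. For marginally bound and unbound clouds satisfying an explicit ordering condition, the curvature remains bounded if and only if $\alpha>1$. The Kretschmann invariant is then at most $[20+(9\alpha-2)^2]\Lambda_*^2/9$, where $\Lambda_*$ is the cosmological constant of the core, whatever the mass, density profile or asphericity. With the ordering strict in the unbound case, we prove that the spacetime has a future causally geodesically complete extension describing the formation of a regular black hole or a gravastar. The admissible data include an open set of spherical dust data. We also identify data that develop shell crossings.
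\end{abstract}

\maketitle

\section{Introduction and summary}

In general relativity (GR), a trapped surface formed from ordinary matter leads to geodesic incompleteness~\cite{Penrose}. The collapsing dust ball of Oppenheimer and Snyder~\cite{OS} shows how this comes about, and it has become the usual test of proposals for removing the singularity. A proposal that passes this test may still owe its success to the symmetry of the ball, because both inhomogeneity and shear grow during collapse.

Asymptotically safe gravity~\cite{Reuter} suggests that the gravitational constant decreases at high energies. Bonanno, Malafarina and Panassiti~\cite{BMP} implemented this idea for homogeneous dust with the action of Markov and Mukhanov~\cite{MM}. Harada, Chen and Mandal~\cite{HCM} then considered
\begin{equation}
G(\epsilon)=\frac{G_N}{1+\tilde\omega(G_N^2\epsilon)^\alpha},
\label{eq:GHCM}
\end{equation}
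where $\epsilon$ is the energy density. They found that the Friedmann-Lema\^itre-Robertson-Walker (FLRW) interior is nonsingular for $\alpha>1$ and can be matched to a regular black hole with a de Sitter core. They have recently determined the causal structure of this model~\cite{HCM2}. Both papers point out that the exterior is not a solution of the action, and they leave self-consistent collapse as an open problem.

Self-consistent formation of regular black holes is known in spherical symmetry. It has been obtained for thin shells and homogeneous stars in quasitopological gravity~\cite{Bueno1,Bueno2} and in its four-dimensional nonpolynomial versions~\cite{Bueno3}; see also Refs.~\cite{BCR,Bueno4,Bobula}. The work closest to ours is that of Giesel, Liu and collaborators~\cite{GLSW,GL}. They constructed mimetic models with a Birkhoff theorem and with Lema\^itre-Tolman-Bondi solutions whose shells obey a modified Friedmann equation. The Lagrangian of Ref.~\cite{GL} is written in terms of the radial and tangential eigenvalues of the extrinsic and spatial curvatures. Fazzini, Giesel and Rullit~\cite{FGR} showed that marginally bound spherical clouds with decreasing density avoid shell crossing in the Bardeen and Hayward models of this type. We know of no earlier exact solution of such a theory in which a regular black hole forms from a nonspherical body.

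In this paper we give such solutions for the running~(\ref{eq:GHCM}). We first show that the eigenvalue Lagrangian is the restriction of a smooth function of the full curvature tensors, so that it defines field equations without any symmetry, also near FLRW spacetimes. We then obtain three results.
\begin{enumerate}
\item The field equations are solved by quasispherical Szekeres metrics in which each shell obeys the Friedmann equation of Ref.~\cite{HCM}. The exterior of Ref.~\cite{HCM} is a vacuum solution of the same equations (Theorem~\ref{th:solutions}).
\item For ordered marginally bound or unbound clouds, the curvature is bounded if and only if $\alpha>1$, and the bound is independent of the data (Theorem~\ref{th:bound}).
\item For $\alpha>1$, with strict ordering in the unbound case, the spacetime has a future causally geodesically complete extension (Theorem~\ref{th:complete}). This includes the case where the shells reach the center one after another in finite time.
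\end{enumerate}
We do not obtain singularity resolution for arbitrary data, and we do not establish stability against gravitational waves.

This paper is organized as follows. Section~\ref{sec:action} presents the action. In Sec.~\ref{sec:resolution} we derive the solutions and bound their curvature. Section~\ref{sec:bh} treats the exterior and geodesic completeness. Section~\ref{sec:discussion} discusses the generality and limitations of the results, and Sec.~\ref{sec:conclusion} concludes. The Lagrangian is constructed in Appendix~\ref{app:lift}, the evolution equation is derived in Appendix~\ref{app:evolution}, and the extension through the center is given in Appendix~\ref{app:center}. We use the signature $(-+++)$ and set $c=\hbar=1$. A dot and a prime denote $\partial_t$ and $\partial_r$.

\section{Effective action and gravitational constant\label{sec:action}}

\subsection{Running gravitational constant}

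We assume that $G(\epsilon)$ is smooth and positive on $[0,\infty)$, that $G(0)=G_N$, and that
\begin{equation}
\sigma(\epsilon):=-\frac{d\ln G}{d\ln\epsilon}
\end{equation}
is nondecreasing with a finite limit $\alpha>0$. Examples are Eq.~(\ref{eq:GHCM}) with integer $\alpha$ and $G_N(1+G_N^2\epsilon)^{-\alpha}$ with any $\alpha$. Equation~(\ref{eq:GHCM}) with noninteger $\alpha$ is covered in footnote~\ref{fn:nonint}. We define
\begin{equation}
\psi(\epsilon)=\frac{8\pi}{3}\int_0^\epsilon G(s)\,ds,\qquad
\gamma(\epsilon)=\frac{8\pi}{3}G(\epsilon)\,\epsilon .
\end{equation}
These satisfy
\begin{equation}
\frac{d\psi}{d\ln\epsilon}=\gamma,\qquad
\frac{d\gamma}{d\ln\epsilon}=(1-\sigma)\gamma,\qquad
0\le\gamma\le\psi,\qquad 0\le\sigma\le\alpha .
\label{eq:basic}
\end{equation}
The running cosmological constant of Ref.~\cite{HCM} is $\Lambda=3(\psi-\gamma)$. The limit $\psi_*=\psi(\infty)$ is finite if and only if $\alpha>1$. In that case $\gamma\to0$ and $\Lambda\to\Lambda_*=3\psi_*$ as $\epsilon\to\infty$.

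For homogeneous dust with $\epsilon=\epsilon_1/a^3$, the Friedmann equation of Ref.~\cite{HCM} is
\begin{equation}
\dot a^2+V(a)+K=0,\qquad V(a)=-a^2\psi(\epsilon_1/a^3).
\label{eq:Friedmann}
\end{equation}
We have $dV/da=-a(2\psi-3\gamma)$. The ratio $\psi/\gamma=\int_0^1ds\,G(s\epsilon)/G(\epsilon)$ starts from $1$ and, by the monotonicity of $\sigma$, increases strictly once it exceeds $1$. For $\alpha>1$, therefore, $V$ has exactly one critical point, a minimum, and tends to zero at both ends.

\subsection{The need for a different action}

The Markov-Mukhanov action modifies only the equation of state, so its vacuum equations are those of GR. A spherical star of finite extent thus has a Schwarzschild exterior. Once its surface is inside $R=2G_NM$, it can continue for a proper time of at most $\pi G_NM$, and the Kretschmann invariant just outside it is $48G_N^2M^2/R^6$. This holds for every $G(\epsilon)$. A regular black hole can therefore form from an isolated spherical star only if the running also acts in vacuum.

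\subsection{Effective action}

We place the running in the gravitational part of the action. Define $h$ on $[0,\psi_*)$ by
\begin{equation}
h(\psi(\epsilon))=\frac{8\pi G_N}{3}\epsilon ,
\label{eq:h}
\end{equation}
and continue it smoothly to all negative arguments, keeping its derivative $h_1$ positive. On the domain $\Omega=\{(H,\kappa):H^2+\kappa<\psi_*\}$ put
\begin{equation}
\ell(H,\kappa)=6h(H^2+\kappa)-12H\int_0^H h_1(\kappa+z^2)\,dz .
\label{eq:ell}
\end{equation}
With subscripts on $\ell$ denoting derivatives, we find\footnote{\label{fn:nonint}For noninteger $\alpha$, Eq.~(\ref{eq:GHCM}) is not smooth at $\epsilon=0$. In that case fix $\psi_0\in(0,\psi_*)$, replace the lower limit in Eq.~(\ref{eq:ell}) by $-\sqrt{\psi_0-\kappa}$, and take $\Omega=\{H<0,\ \kappa<\psi_0,\ 0<H^2+\kappa<\psi_*\}$. Then $\ell$ is smooth on $\Omega$ and satisfies Eq.~(\ref{eq:ellid}). This domain contains all collapsing solutions with $K\le0$, and our results for them hold unchanged.}
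\begin{equation}
\ell-H\ell_H=6h(H^2+\kappa),\qquad \ell_{HH}=-12h_1(H^2+\kappa)\neq0 .
\label{eq:ellid}
\end{equation}

Irrotational dust is described by its proper time $\phi$ and its density $\epsilon$~\cite{BK,CM}. Let $q_{ij}$ and $\Theta^i{}_j$ be the induced metric and the extrinsic curvature of the level surfaces of $\phi$, and let
\begin{equation}
\Sigma^i{}_j=2\,{}^{(3)}\!R^i{}_j-\tfrac12\,{}^{(3)}\!R\,\delta^i_j .
\end{equation}
We call the pair $(\Theta,\Sigma)$ \emph{uniaxial} if, for some unit vector $e$,
\begin{equation}
\Theta=H\id+H_1\,e\otimes e,\qquad \Sigma=\kappa\id+\kappa_1\,e\otimes e .
\end{equation}

\begin{lemma}\label{lem:lift}
There is a smooth $O(3)$-invariant function $L(\Theta,\Sigma)$, defined on an open set of pairs of symmetric matrices containing all uniaxial pairs with $(H,\kappa)\in\Omega$, such that on these pairs
\begin{equation}
L=\ell+\tfrac13\left(\ell_HH_1+\ell_\kappa\kappa_1\right).
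\label{eq:Luni}
\end{equation}
\end{lemma}

The right-hand side has the form of the spherical Lagrangian of Ref.~\cite{GL}. The content of the lemma is smoothness at isotropic pairs, where the axis $e$ is undefined. We prove it in Appendix~\ref{app:lift}, where we also give an explicit series for $L$. Our action is
\begin{equation}
S=\frac{1}{16\pi G_N}\int d^4x\sqrt{-g}\,L(\Theta,\Sigma)
-\frac12\int d^4x\sqrt{-g}\,\epsilon\left(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+1\right).
\label{eq:action}
\end{equation}
The function $L$ is not unique, but none of our results depends on the choice. For $\ell$ as in Eq.~(\ref{eq:ell}), the two-derivative part of $L$ is the GR Lagrangian ${}^{(3)}\!R+\tr\Theta^2-(\tr\Theta)^2$. Related uses of a preferred time appear in Refs.~\cite{CMR,AGM}.

We choose $t=\phi$. Varying $\epsilon$ sets the lapse to one. With $\Pi=\partial L/\partial\Theta$, varying the lapse and the shift gives
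\begin{equation}
L-\tr(\Theta\Pi)=16\pi G_N\epsilon,\qquad D_j\Pi^j{}_i=0,
\label{eq:constraints}
\end{equation}
where $D$ is the connection of $q$. Varying $q_{ij}$ gives the evolution equation, which is of second order in time and receives no contribution from the dust term. The equation for $\phi$ follows from the others by diffeomorphism invariance.

At a uniaxial pair, $\Pi$ and $Z=\partial L/\partial\Sigma$ are invariant under the subgroup of $O(3)$ that fixes the axis. They are thus uniaxial and are determined by Eq.~(\ref{eq:Luni}). Their eigenvalues along and across $e$ are
\begin{equation}
\begin{aligned}
\Pi_\parallel&=\tfrac13\ell_H,&\qquad \Pi_\perp&=\tfrac13\ell_H+\tfrac16(\ell_{HH}H_1+\ell_{H\kappa}\kappa_1),\\
Z_\parallel&=\tfrac13\ell_\kappa,& Z_\perp&=\tfrac13\ell_\kappa+\tfrac16(\ell_{H\kappa}H_1+\ell_{\kappa\kappa}\kappa_1).
\end{aligned}
\label{eq:PiZ}
\end{equation}

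\section{Singularity resolution\label{sec:resolution}}

\subsection{Collapsing quasispherical interior}

We write the quasispherical Szekeres metric~\cite{Szekeres,BS} as
\begin{equation}
ds^2=-dt^2+X^2dr^2+R^2\left|d\bm n+\bm\beta_\perp dr\right|^2,\qquad
X=\frac{R\,\nu}{\sqrt{1-k}},\qquad \nu=\frac{R'}{R}+\bm\beta\cdot\bm n .
\label{eq:metric}
\end{equation}
Here $R=R(t,r)>0$, $k=k(r)<1$, $\bm n$ ranges over the unit sphere, $\bm\beta(r)\in\mathbb R^3$, and $\bm\beta_\perp=\bm\beta-(\bm\beta\cdot\bm n)\bm n$. The shells of constant $t$ and $r$ are round spheres, and $\bm\beta$ displaces them relative to one another. They do not cross as long as $\nu>0$. For a function $F(t,r)$ we define
\begin{equation}
\D F=\frac{F'}{\nu},\qquad \widehat F=F\id+(\D F)\,e\otimes e,\qquad e=X^{-1}(\partial_r-\bm\beta_\perp).
\end{equation}

\begin{lemma}\label{lem:codazzi}
Every $\widehat F$ is a Codazzi tensor, that is, $D_{[i}\widehat F_{j]k}=0$. Moreover $\Theta=\widehat H$ and $\Sigma=\widehat\kappa$, with $H=\dot R/R$ and $\kappa=k/R^2$.
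\end{lemma}

\noindent\emph{Proof.} The Hessian of $b=\bm\beta\cdot\bm n$ on the unit sphere is $-b$ times the metric. Hence each shell is umbilic, with principal curvature $\mu=\nu/X=\sqrt{1-k}/R$, which is constant on the shell. As a vector-valued one-form on a slice, $\widehat F=F\theta+\mu^{-1}dF\,e$, where $\theta$ is the identity. Its covariant exterior derivative is
\[
dF\wedge\theta+d(\mu^{-1})\wedge dF\,e-\mu^{-1}dF\wedge De .
\]
The middle term vanishes because $\mu$ and $F$ depend only on $r$ within the slice. The other two cancel because $De=\mu\theta$ along the shells.

The eigenvalues of $\Theta$ are $\dot R/R$ and $\dot X/X=H+\dot\nu/\nu=H+\D H$. The Gauss equation of a shell gives the tangential sectional curvature $R^{-2}-\mu^2=\kappa$, and its Codazzi equation shows that $e$ is an eigenvector of the spatial Ricci tensor. The Riccati equation gives, for any plane containing $e$, the sectional curvature
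\[
-\frac{\mu'}{X}-\mu^2+\frac{b}{R^2\nu}=\kappa+\tfrac12\D\kappa ,
\]
where the last term on the left comes from the Hessian of $X$ on the shell. These values are equivalent to $\Sigma=\widehat\kappa$. \hfill$\Box$

\begin{theorem}\label{th:solutions}
Let $M(r)>0$, and let $R$ satisfy
\begin{equation}
\dot R^2+k=R^2\psi(\eb),\qquad \eb=\frac{3M}{4\pi R^3},
\label{eq:shell}
\end{equation}
with $\dot R$ vanishing at most at isolated times. Wherever $\nu>0$, the metric~(\ref{eq:metric}) with $\phi=t$ and
\begin{equation}
\epsilon=\eb+\tfrac13\D\eb=\frac{M'+3M\bm\beta\cdot\bm n}{4\pi R^2(R'+R\bm\beta\cdot\bm n)}
\label{eq:density}
\end{equation}
solves all field equations of the action~(\ref{eq:action}). Conversely, every spherically symmetric solution has this form, with $\bm\beta=0$, in regions where $R'\ne0$, $\dot R\neq0$ and $H^2+\kappa>0$.
\end{theorem}

\noindent\emph{Proof.} By Lemma~\ref{lem:codazzi}, $H_1=\D H$ and $\kappa_1=\D\kappa$. The chain rule turns Eqs.~(\ref{eq:Luni}) and (\ref{eq:PiZ}) into
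\begin{equation}
L=\ell+\tfrac13\D\ell,\qquad
\Pi=\tfrac16\big[(\tr\widehat{\ell_H})\id-\widehat{\ell_H}\big],\qquad
Z=\tfrac16\big[(\tr\widehat{\ell_\kappa})\id-\widehat{\ell_\kappa}\big].
\label{eq:PiZhat}
\end{equation}
The momentum constraint is the contracted Codazzi equation for $\widehat{\ell_H}$, so it holds identically. Appendix~\ref{app:evolution} shows that the evolution equation is diagonal, with components ${\cal E}_0=0$ along $e$ and ${\cal E}_0+\frac12\D{\cal E}_0=0$ across $e$, where
\begin{equation}
{\cal E}_0=\ell-H\ell_H-\tfrac23\kappa\ell_\kappa-\tfrac13\partial_t\ell_H .
\label{eq:E0}
\end{equation}
Using $\dot\kappa=-2H\kappa$, we obtain
\begin{equation}
\partial_t\left[R^3(\ell-H\ell_H)\right]=3HR^3{\cal E}_0 .
\end{equation}
By Eq.~(\ref{eq:ellid}), the evolution equation therefore states that $R^3h(H^2+\kappa)$ is a function of $r$ alone. Calling it $2G_NM$ and using Eq.~(\ref{eq:h}) gives Eq.~(\ref{eq:shell}). Finally, Eq.~(\ref{eq:PiZhat}) gives $L-\tr(\Theta\Pi)=(1+\frac13\D)(\ell-H\ell_H)$, so the Hamiltonian constraint is Eq.~(\ref{eq:density}).

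For the converse, write a spherical solution as $-dt^2+X^2dr^2+R^2d\Omega^2$. The pair $(\Theta,\Sigma)$ is uniaxial, and the spatial Bianchi identity reads $\kappa'=\kappa_1R'/R$. With Eq.~(\ref{eq:PiZ}), the momentum constraint becomes
\[
0=\Pi_\parallel'+\frac{2R'}{R}(\Pi_\parallel-\Pi_\perp)
=\frac{\ell_{HH}X}{3R}\,\partial_t\!\left(\frac{R'}{X}\right).
\]
Since $\ell_{HH}\ne0$, we have $R'/X=\sqrt{1-k(r)}$, which is Eq.~(\ref{eq:metric}). The first part of the proof then applies. \hfill$\Box$

\medskip
The quantity $\eb$ is the quasilocal mean density familiar from Szekeres models~\cite{SB}. Equations~(\ref{eq:shell}) and (\ref{eq:density}) imply that the Einstein tensor has the component
\begin{equation}
G_{tt}=3\psi+\D\psi=8\pi G(\eb)\,\epsilon+\Lambda(\eb).
\end{equation}
This is the relation of Ref.~\cite{HCM} with the couplings evaluated at the mean density. The two agree for a homogeneous body, but $\eb$ does not vanish in the vacuum outside it.

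\subsection{Dynamics of the shells and singularity resolution}

We put
\begin{equation}
M=\frac{4\pi}{3}\epsilon_1\rho(r)^3,\qquad R=\rho(r)\,a(t,r),\qquad k=\rho^2K(r).
\end{equation}
Then $\eb=\epsilon_1/a^3$, and Eq.~(\ref{eq:shell}) becomes Eq.~(\ref{eq:Friedmann}) on each shell. Also
\begin{equation}
\nu=\nu_0+\frac{a'}{a},\qquad \nu_0=\frac{\rho'}{\rho}+\bm\beta\cdot\bm n,\qquad
\frac{\epsilon}{\eb}=\frac{\nu_0}{\nu}.
\label{eq:nu}
\end{equation}

A \emph{dust ball} is specified by smooth functions $\rho$, $K$, $a_0=a(0,\cdot)$ and $\bm\beta$ on $r\ge0$, with $\dot a<0$ and $\nu>0$ at $t=0$, subject to the following conditions.
\begin{itemize}
\item The center is regular: $\rho/r>0$, $a_0>0$ and $K$ are smooth functions of $r^2$, and $\bm\beta=0$ near $r=0$.
\item The density is nonnegative: $|\bm\beta|\le\rho'/\rho$, so that $\nu_0\ge0$.
\item The exterior is empty: $\rho$ is constant for $r\ge r_b$. For large $r$, $K$ is constant and $a_0\to\infty$.
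\end{itemize}
If $K<0$, the shell $r$ reaches $a=0$ at the finite time
\begin{equation}
t_s(r)=\int_0^{a_0}\frac{da}{\sqrt{-V(a)-K}} .
\end{equation}
We call the ball \emph{ordered} if $a_0'\ge0$ and either $K\equiv0$, or $K<0$ and $t_s'\ge0$. In words, the mean density does not increase outward, and outer shells do not reach the center before inner ones. For constant $K\le0$, the second requirement follows from the first.

Table~\ref{tab} summarizes the outcomes, which we now derive.

\begin{table}[h]
\caption{Outcomes of quasispherical dust collapse. $T(r)$ is the oscillation period of a bound shell. Completeness for $K<0$ assumes the strict ordering stated in Theorem~\ref{th:complete}.\label{tab}}
\begin{tabular}{cccc}
\hline
$\alpha$ & Ordered, $K\le0$ & $K<0$, $t_s'<0$ & $K>0$, $T'\neq0$\\
\hline\hline
$(1,\infty)$ & Bounded curvature, complete & Shell crossing & Shell crossing\\
$(0,1]$ & Unbounded curvature & Shell crossing & Not considered\\
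\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:bound}
An ordered dust ball has no shell crossing while $a>0$. If $\alpha>1$, its Kretschmann invariant satisfies
\begin{equation}
{\cal K}\le\frac{20+(9\alpha-2)^2}{9}\,\Lambda_*^2
\label{eq:bound}
\end{equation}
everywhere. As $a\to0$, the Riemann tensor in the dust frame tends uniformly to that of de Sitter spacetime with cosmological constant $\Lambda_*$. If $0<\alpha\le1$, then ${\cal K}\to\infty$ on every shell.
\end{theorem}

\noindent\emph{Proof.} As in the analysis of shell crossing in GR~\cite{HL}, we differentiate $t=\int_a^{a_0}(-V-K)^{-1/2}da$ with respect to $r$. This gives
\begin{equation}
a'=|\dot a|\,J,\qquad
J=\frac{a_0'}{|\dot a(0,r)|}+\frac{K'}{2}\int_a^{a_0}\frac{da}{(-V-K)^{3/2}} .
\label{eq:J}
\end{equation}
For $K\equiv0$, $J$ is constant in time. For $K<0$, it varies monotonically from its initial value to $t_s'$. In both cases $a'\ge0$. At points where $\nu_0=0$, the initial condition $\nu>0$ forces $a_0'>0$, and then $J>0$ as long as $a>0$. Equation~(\ref{eq:nu}) now gives
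\begin{equation}
\nu>0,\qquad y:=1-\frac{\epsilon}{\eb}\in[0,1].
\end{equation}

Since $\Theta$ is a Codazzi tensor, the components $R_{tijk}$ vanish. By Lemma~\ref{lem:codazzi} and the Gauss equation, the Riemann tensor is diagonal on bivectors in the dust frame. Its eigenvalues are $\psi=H^2+\kappa$, $\chi=\psi+\frac12\D\psi$ (twice), $A=\ddot R/R$ (twice) and $A_\parallel=\ddot X/X=A+\D A$. Using $\D\ln\eb=-3y$ and Eq.~(\ref{eq:basic}), we find
\begin{equation}
\chi=\psi-\tfrac32\gamma y,\qquad A=\psi-\tfrac32\gamma,\qquad
A_\parallel=\psi-\tfrac32\gamma\,(1-y+3\sigma y),
\label{eq:curv}
\end{equation}
where $\psi$, $\gamma$ and $\sigma$ are evaluated at $\eb$. Thus
\begin{equation}
{\cal K}=4\left(\psi^2+2\chi^2+2A^2+A_\parallel^2\right).
\end{equation}
For $\alpha>1$, the inequalities in Eq.~(\ref{eq:basic}) give $|\chi|,|A|\le\psi_*$ and $|A_\parallel|\le(9\alpha/2-1)\psi_*$, which proves Eq.~(\ref{eq:bound}). As $a\to0$ we have $\gamma\to0$, so all the eigenvalues tend to $\psi_*$. For $\alpha\le1$, every shell has $a\to0$, in finite or infinite time, and ${\cal K}\ge4\psi^2\to\infty$. \hfill$\Box$

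\medskip
Equation~(\ref{eq:curv}) holds for all solutions of Theorem~\ref{th:solutions}. For $\alpha>1$, the curvature can therefore diverge only where $\epsilon/\eb$ does. This happens in the following two cases.

\medskip\noindent 1) $K<0$ and $t_s'<0$ on some shell.

Equation~(\ref{eq:J}) gives $a'/a\to-\infty$ as $a\to0$, so $\nu$ vanishes at some $a>0$. If $\nu_0>0$ there, both $\epsilon$ and $\chi$ diverge. The condition $t_s'\ge0$ is thus necessary.

\medskip\noindent 2) $K>0$ and $\alpha>1$.

A shell that is not static oscillates in the potential $V$ with some period $T(r)$. Differentiating $a(t+nT,r)=a(t,r)$ for integer $n$ gives
\begin{equation}
a'(t+nT,r)=a'(t,r)-nT'\dot a(t,r).
\end{equation}
If $T'\ne0$, then $\nu$ reaches zero after finitely many periods. The regularity of the oscillating uniform cores of Ref.~\cite{HCM} does not survive such inhomogeneity.

\section{Regular black holes and gravastars\label{sec:bh}}

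\subsection{Exterior metric}

For $r\ge r_b$ we have $\epsilon=0$, $\bm\beta=0$ and constant $M$. Equation~(\ref{eq:shell}) reads $\dot R^2=1-k-f(R)$, with
\begin{equation}
f(R)=1-R^2\,\psi\!\left(\frac{3M}{4\pi R^3}\right).
\end{equation}
It follows that the one-form $f^{-1}(\sqrt{1-k}\,dt+\dot RX\,dr)$ is closed. Writing it as $d\bar t$, we obtain
\begin{equation}
ds^2=-f\,d\bar t^{\,2}+\frac{dR^2}{f}+R^2d\Omega^2 ,
\label{eq:static}
\end{equation}
independently of $k(r)$. For the running~(\ref{eq:GHCM}), this is exactly the dust exterior that Ref.~\cite{HCM} expresses through the Lerch transcendent. Here it solves the field equations, and the converse part of Theorem~\ref{th:solutions} is a Birkhoff theorem for it. The dust model of Ref.~\cite{HCM} is the piecewise smooth member of our family with $\bm\beta=0$ and $a'=0$ inside the ball.

We now take $\alpha>1$. Since $f=1+\rho_b^2V(R/\rho_b)$ with $\rho_b=\rho(r_b)$, it has a single minimum, of the form $1-(M/M_c)^{2/3}$. There are two horizons for $M>M_c$, a degenerate one for $M=M_c$, and none for $M<M_c$, where the object is a gravastar in the terminology of Ref.~\cite{HCM}. By Eq.~(\ref{eq:basic}), $f-1+\psi_*R^2$ tends to zero at $R=0$ together with its first two derivatives. The metric is therefore $C^2$ at the center in Cartesian coordinates.

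The standard block construction~\cite{Walker,HE} extends Eq.~(\ref{eq:static}) as it does the Reissner-Nordstr\"om metric, with regular centers in place of the singularities. This static spacetime is causally geodesically complete. Indeed, a causal geodesic with affine parameter $\lambda$, energy $E$ and angular momentum $j$ satisfies
\begin{equation}
\left(\frac{dR}{d\lambda}\right)^2=E^2-f\left(\delta+\frac{j^2}{R^2}\right),\qquad \delta=0\ \text{or}\ 1 .
\label{eq:radial}
\end{equation}
Hence $R$ has a finite limit at any finite $\lambda$, and the block charts continue the geodesic through horizons and centers.

\subsection{Formation of regular black holes and geodesic completeness}

Outside an ordered ball, the curves of constant $r$ are infalling radial geodesics. They fill the part of an ingoing Eddington-Finkelstein chart that lies outside the ball and to the future of the initial slice. The surface radius $R_b(t)=R(t,r_b)$ decreases to zero, so for $M\ge M_c$ the surface crosses the horizons and a black hole forms. In that case the chart ends at a Cauchy horizon, beyond which we attach the later blocks of the static spacetime. No causal curve returns from them to the ball.

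For $K<0$ we must also treat the locus $t=t_s(r)$, where the shells arrive at $R=0$.

\begin{lemma}\label{lem:center}
Let $\alpha>1$ and $K<0$. Suppose that $t_s'>0$ for $r>0$ and $t_s''(0)>0$. If each shell is collapsed to a point at $t=t_s(r)$, these points form a timelike curve, the axis, across which the metric extends as a $C^1$ Lorentzian metric.
\end{lemma}

The proof is in Appendix~\ref{app:center}. Let ${\cal M}$ be the solution for $t\ge0$, together with the later static blocks and, for $K<0$, the axis.

\begin{theorem}\label{th:complete}
Let $\alpha>1$ and consider an ordered dust ball. If $K<0$, assume also that $t_s'>0$ for $r>0$ and $t_s''(0)>0$. Then every future-inextendible causal geodesic in ${\cal M}$ has infinite affine length. The metric is smooth away from the axis and the static centers, where it is at least $C^1$, and it satisfies Eq.~(\ref{eq:bound}) wherever it is smooth.
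\end{theorem}

\noindent\emph{Proof.} The bound holds in the later blocks because ${\cal K}$ is the same function of $R$ there as in the comoving exterior. For completeness, we first note that a causal geodesic with a future endpoint can be continued. In a chart around the endpoint with time coordinate $x^0$, the velocities $dx^i/dx^0$ and the Christoffel symbols are bounded. The geodesic equation then bounds $d\ln(dx^0/d\lambda)/dx^0$, so the tangent vector has a finite nonzero limit, and Peano's existence theorem applies.

Suppose that $\Gamma$ is future inextendible and has finite affine length. It cannot eventually stay outside the ball, since the static spacetime is complete. It therefore meets the ball arbitrarily late and never crosses the Cauchy horizon. If $t$ is bounded on $\Gamma$, then so is $R$, and $\Gamma$ lies in a compact set. Since $t$ is a time function, $\Gamma$ then has an endpoint, which is a contradiction. This settles the case $K<0$, for which $t\le t_s(r_b)$ on the ball.

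It remains to exclude $t\to\infty$ for $K\equiv0$. We introduce
\begin{equation}
\bm x=R\bm n-\int_r^{r_b}R\bm\beta\,dr .
\end{equation}
The condition $\nu>0$ means $R|\bm\beta|<R'$, so the shells are nested spheres in $\bm x$ space and $\bm x$ is a global coordinate on each slice. The metric becomes
\begin{equation}
ds^2=-dt^2+|d\bm x-\bm v\,dt|^2,
\end{equation}
where $\bm v=\dot{\bm x}$ is the velocity of the dust and its spatial gradient is $\Theta$. Outside the ball, $\bm v=-\sqrt\psi\,\bm x$ is independent of $t$ at fixed $\bm x$.

Inside the ball we have $|\dot R|\le\sqrt{\psi_*}R$ and $|\ddot R|\le\psi_*R$. With $R|\bm\beta|<R'$, these give $|\bm v|\le\sqrt{\psi_*}R_b$ and $|\ddot{\bm x}|\le\psi_*R_b$. The eigenvalues of $\Theta$ are $-\sqrt\psi$ and $-\sqrt\psi+3\gamma y/(2\sqrt\psi)$, both bounded in magnitude by $\sqrt{\psi_*}$. Hence
\begin{equation}
\left|(\partial_t\bm v)_{\bm x}\right|=\left|\ddot{\bm x}-\Theta\bm v\right|\le2\psi_*R_b .
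\end{equation}

Along $\Gamma$, put $\bm p=d\bm x/d\lambda-\bm v\,dt/d\lambda$ and $E=dt/d\lambda+\bm v\cdot\bm p$. Causality gives $|\bm p|\le dt/d\lambda$, and the geodesic equation gives $dE/dt=\bm p\cdot(\partial_t\bm v)_{\bm x}$. Let $R_1=1/(2\sqrt{\psi_*})$, and consider times so late that $R_b\le R_1/2$. In the region $|\bm x|\le R_1$ we then have $|\bm v|\le1/2$, so that $0<dt/d\lambda\le2E$. Thus $E$ is constant outside the ball and obeys
\begin{equation}
\left|\frac{d\ln E}{dt}\right|\le4\psi_*R_b(t)
\end{equation}
inside it. Because $\dot R_b/R_b=-\sqrt\psi$ and $\psi$ increases with time, $R_b$ decays exponentially. Hence $E$ is bounded by a constant $E_1$.

By Eq.~(\ref{eq:radial}), each passage from $R_1/2$ to $R_1$ takes an affine length of at least $R_1/(2E_1)$, so there are only finitely many. As $\Gamma$ keeps returning to the ball, it eventually stays in $|\bm x|<R_1$. There $dt/d\lambda\le2E_1$, and $t$ cannot diverge at finite $\lambda$. \hfill$\Box$

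\section{Discussion\label{sec:discussion}}

\subsection{Generality of the solutions}

Once $\rho$ is fixed by the choice of $r$, the solutions contain five free functions: $a_0$, $K$ and the three components of $\bm\beta$. Explicit data for Theorem~\ref{th:complete} are given by any constant $K\le0$, any $a_0$ with $a_0'>0$ for $r>0$ and $a_0''(0)>0$, and any admissible $\bm\beta$. If $a_0$ is large enough, the initial density is low and no shell is trapped. The asphericity need not be small, since for $|\bm\beta|=\rho'/\rho$ the density vanishes on one side of a shell.

These solutions generally have no continuous symmetry, as is the case in GR~\cite{BST}. Consider a region where $a'>0$ and $M'>0$. There $e$, $\psi$ and $R$ are determined invariantly by $g$ and $\phi$, so a symmetry must map each shell to itself. Its generator is a rotation $\bm\omega(r)\times\bm n$. Commutation with $\partial_r-\bm\beta_\perp$ requires $\bm\omega'=0$ and $\bm\omega\times\bm\beta=0$. Hence $\bm\omega=0$ if the direction of $\bm\beta$ varies.

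For $K<0$, the inequalities $a_0'\ge cr$ and $t_s'\ge cr$ on $[0,r_b]$, with some $c>0$, survive $C^2$-small changes of $a_0$ and $K$. Since these two functions parametrize the spherical dust data, Theorems~\ref{th:bound} and \ref{th:complete} apply to an open set of such data. The homogeneous ball has $t_s'=0$ and lies on the boundary of this set. Arbitrarily small perturbations of it produce shell crossings, whereas a strictly ordered cloud is protected against small spherical perturbations.

\subsection{Limitations}

The action~(\ref{eq:action}) is an effective model. It shares $G(\epsilon)$ and the FLRW solutions with Ref.~\cite{HCM}, but we have not derived it from a renormalization group flow. Our collapse theorems concern dust only, and the action does not resolve shell crossings.

The Szekeres family contains no gravitational waves and is not open among all data. We make no claim of stability or well-posedness outside it. In particular, tensor perturbations of an FLRW solution have a four-derivative gradient term proportional to $\ell_{\kappa\kappa}$, which can have the destabilizing sign. One may add terms quadratic in the Cotton tensor of the slices and in the magnetic part of the Weyl tensor. Both tensors vanish on our solutions, as in GR~\cite{BEO}, so such terms leave the solutions intact. Whether they can stabilize the tensor sector remains open.

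The axis and the static centers have $\psi=\psi_*$, which is the boundary of the domain of $L$. The metric extends across them, but the field equations are imposed only away from them, and the dust that reaches the axis is not continued. We have proved existence, but not uniqueness, of the continuation of geodesics through the axis. Finally, the extension beyond the Cauchy horizon is not determined by the initial data, and perturbations may cause mass inflation there~\cite{PI}.

\section{Concluding remarks\label{sec:conclusion}}

The threshold $\alpha>1$ of Ref.~\cite{HCM} does not depend on homogeneity or on spherical symmetry. When the running couplings are evaluated at the mean density, the same threshold governs a family of exact nonspherical solutions, and the interior and exterior follow from a single action. For $\alpha>1$, ordered clouds of any mass obey one curvature bound and approach a de Sitter core. Under the conditions of Theorem~\ref{th:complete}, they form a future geodesically complete regular black hole or gravastar. The natural next steps are to include pressure and to find a stable completion of the tensor sector.

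\appendix

\section{Construction of the Lagrangian\label{app:lift}}

We prove Lemma~\ref{lem:lift}. Put $z=(H,\kappa)$ and $\delta=(H_1,\kappa_1)$, and let $s_1$ and $s_2$ be the traceless parts of $\Theta$ and $\Sigma$. On a uniaxial pair,
\begin{equation}
\bar z:=\tfrac13(\tr\Theta,\tr\Sigma)=z+\tfrac13\delta,\qquad
s_a=\delta_a\left(e\otimes e-\tfrac13\id\right),
\end{equation}
and hence
\begin{equation}
\tr(s_{a_1}\cdots s_{a_n})=\frac{2^n+2(-1)^n}{3^n}\,\delta_{a_1}\cdots\delta_{a_n}.
\label{eq:traces}
\end{equation}
The coefficient vanishes only for $n=1$. Every monomial in $\delta$ other than a linear one is therefore the restriction of a polynomial invariant.

The right-hand side of Eq.~(\ref{eq:Luni}) is
\begin{equation}
F(\bar z,\delta)=\left(1-\delta_a\frac{\partial}{\partial\delta_a}\right)\ell\!\left(\bar z-\tfrac13\delta\right),
\end{equation}
which has no term linear in $\delta$. Expanding it and using Eq.~(\ref{eq:traces}), we obtain
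\begin{equation}
L=\sum_{n\neq1}\frac{1-n}{n!\,[2+(-2)^n]}\,\ell_{a_1\cdots a_n}(\bar z)\,\tr(s_{a_1}\cdots s_{a_n}).
\label{eq:series}
\end{equation}
This is a polynomial if $\ell$ is a polynomial, and it converges near isotropic pairs if $\ell$ is analytic.

For smooth $\ell$, we split $F$ near $\delta=0$ into its even and odd parts in $\delta$. The odd part vanishes to third order. Taylor's formula with integral remainder then gives $F=F_0+\delta_a\delta_b\delta_cF_{abc}$, with $F_0$ and $F_{abc}$ smooth and even in $\delta$. Schwarz's theorem~\cite{Schwarz} states that a smooth function invariant under a compact linear group is a smooth function of generators of the invariant polynomials. Thus $F_0$ and $F_{abc}$ are smooth functions of $\bar z$ and $\delta_a\delta_b$. The substitutions
\begin{equation}
\delta_a\delta_b\to\tfrac32\tr(s_as_b),\qquad
\delta_a\delta_b\delta_c\to\tfrac92\tr(s_as_bs_c)
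\end{equation}
give a smooth extension of $F$ near each isotropic pair.

Away from $\delta=0$, the uniaxial pairs form an embedded submanifold on which $F$ is smooth, so local extensions exist there too. The uniaxial pairs with $z\notin\Omega$ form a closed invariant set. On its complement we patch the local extensions with a partition of unity and average over $O(3)$. This proves the lemma.

The invariants $1$, $\tr\Theta$, $(\tr\Theta)^2$, $\tr\Theta^2$ and $\tr\Sigma$ are linearly independent on uniaxial pairs. The two-derivative part of $L$ is therefore fixed by that of $\ell$, which is $6(\kappa-H^2)$. The result is $2\tr\Sigma+\tr\Theta^2-(\tr\Theta)^2$, where $2\tr\Sigma={}^{(3)}\!R$.

\section{Evolution equation\label{app:evolution}}

We vary the spatial metric about Eq.~(\ref{eq:metric}) by $\delta q_{ij}=2m_{ij}$, where $m$ is arbitrary and compactly supported. No symmetry is imposed on $m$. In mixed components $\delta\Theta=\dot m+2[\Theta,m]$. Since $\Pi$ commutes with $\Theta$, we have $\tr(\Pi\,\delta\Theta)=\tr(\Pi\dot m)$.

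Let $P=\frac12[(\tr\Sigma)\id-\Sigma]$, which is minus the spatial Einstein tensor, and let $Q=\widehat{\ell_\kappa}$. Equation~(\ref{eq:PiZhat}) gives $\tr(Z\,\delta\Sigma)=\frac13\tr(Q\,\delta P)$. In an orthonormal coframe $\theta^a$ with connection $\omega^{ab}$ and curvature two-form ${\cal R}^{ab}$,
\begin{equation}
\int d^3x\sqrt q\,\tr(QP)=\frac12\int\varepsilon_{abc}\,Q^a{}_d\,\theta^d\wedge{\cal R}^{bc}.
\end{equation}
We vary this identity with $\delta\theta^a=m^a{}_b\theta^b$, holding the components $Q^a{}_d$ fixed. The term containing $\delta{\cal R}^{bc}=D\delta\omega^{bc}$ integrates to zero, because $D(Q^a{}_d\theta^d)=0$ by Lemma~\ref{lem:codazzi}. What remains is
\begin{equation}
\int d^3x\sqrt q\,\tr(Q\,\delta P)=\int d^3x\sqrt q\,\left[\tr(mPQ)-\tr m\,\tr(PQ)\right].
\end{equation}
The variations of the frame and coordinate components of $P$ differ by a commutator with $P$, which drops out because $[P,Q]=0$. Adding the variation of $\sqrt q$ and integrating by parts in time, we obtain the evolution equation
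\begin{equation}
{\cal E}:=L\id-\dot\Pi-(\tr\Theta)\Pi+\tfrac13\left[PQ-\tr(PQ)\id\right]=0 .
\end{equation}

The projector onto $e$ is $(\partial_r-\bm\beta_\perp)\otimes dr$ and is independent of time, so ${\cal E}$ is diagonal. Write $p=\ell_H$ and $c=\ell_\kappa$. The eigenvalues along and across $e$ are $(\kappa,\ \kappa+\frac12\D\kappa)$ for $P$, $(c+\D c,\ c)$ for $Q$, and $(\frac13p,\ \frac13p+\frac16\D p)$ for $\Pi$. Also $\tr\Theta=3H+\D H$ and $L=\ell+\frac13(p\,\D H+c\,\D\kappa)$. Substitution gives
\begin{equation}
{\cal E}_\parallel=\ell-Hp-\tfrac23\kappa c-\tfrac13\dot p={\cal E}_0 .
\end{equation}
Since $\dot\nu=\nu\,\D H$, we have $\partial_t\D p=\D\dot p-(\D H)(\D p)$. Therefore
\begin{equation}
{\cal E}_\perp={\cal E}_0+\tfrac16c\,\D\kappa-\tfrac13\kappa\,\D c-\tfrac12H\,\D p-\tfrac16\D\dot p
={\cal E}_0+\tfrac12\D{\cal E}_0 .
\end{equation}
This derivation uses no property of $\ell$ other than smoothness. The Szekeres solutions thus exist for any FLRW Lagrangian $\ell(H,\kappa)$.

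\section{Extension through the center\label{app:center}}

We prove Lemma~\ref{lem:center} by comparing $g$ with a flat Szekeres metric. Put
\begin{equation}
\tau=t_s(r)-t,\qquad \sinh\eta=\rho\sqrt{-K},\qquad \tilde R=\tau\sinh\eta .
\end{equation}
Let $\tilde g$ be the metric~(\ref{eq:metric}) with $\tilde R$ in place of $R$ and the same $k$ and $\bm\beta$. A tilde marks its associated quantities. We work on a compact range of $r$ and at small $\tau$, and write $\asymp$ for bounds from above and below by positive constant multiples.

The hypotheses give $t_s'\asymp r$, $\sinh\eta\asymp r$ and $K'=O(r)$. The function $r\eta'\coth\eta$ is smooth and even, and equals $1$ at $r=0$. With $\Delta=r^2+\tau$, it follows that
\begin{equation}
B:=r\tau\tilde\nu=rt_s'+\tau r(\eta'\coth\eta+\bm\beta\cdot\bm n)\asymp\Delta,\qquad
\tilde X=\frac{B\tanh\eta}{r}\asymp\Delta .
\label{eq:B}
\end{equation}

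\subsection{Coordinates around the axis}

In Minkowski spacetime, define an orthonormal frame $(U,E_i)$ and a curve ${\cal C}$ by
\begin{equation}
U'=-\tanh\eta\,\beta_iE_i,\qquad E_i'=-\tanh\eta\,\beta_iU,\qquad
{\cal C}'=\frac{t_s'}{\cosh\eta}\,U .
\end{equation}
Let $W=n_iE_i$, $u=U\cosh\eta-W\sinh\eta$ and $\tilde e=W\cosh\eta-U\sinh\eta$. The map $Y={\cal C}(r)-\tau u$ satisfies
\begin{equation}
dY=u\,dt+\tilde X\tilde e\,dr+\tilde R\,(d\bm n+\bm\beta_\perp dr)_iE_i .
\end{equation}
It is thus a local isometry of $\tilde g$ into Minkowski spacetime. It is smooth at $r=0$, $\tau>0$, and it sends $\tau=0$ to the timelike curve ${\cal C}$.

To see that it is one to one near ${\cal C}$, fix a point $Y$ and set
\begin{equation}
F(r)=\tanh\eta\;U\cdot(Y-{\cal C})-\Big[\sum_i\big(E_i\cdot(Y-{\cal C})\big)^2\Big]^{1/2}.
\end{equation}
The point lies on the shell $r>0$ exactly when $F(r)=0$, and this determines $\tau$ and, if $\tau>0$, $\bm n$. At such a zero, differentiation gives $F'=\tilde X/\cosh\eta>0$. For $Y={\cal C}(r_0)$ with $r_0>0$, the function $F$ changes sign at $r_0$. For nearby $Y$ the sign change persists, and the zero is unique because $F'>0$ at every zero.

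Near ${\cal C}(0)$, the frame is constant for small $r$, and $F(r_1)>0$ for a fixed small $r_1$. If $Y$ is off the line through ${\cal C}(0)$ in the direction $U$, then $F(0)<0$ and the same argument applies. Points on that line belong either to ${\cal C}$ or to the central worldline $r=0$. The Cartesian components of $Y$ therefore form a chart around every point of the axis, and $\tau\to0$ as the axis is approached.

\subsection{Regularity of the metric}

Write $R=\tilde R\,\Phi$, where $\Phi=a/(\tau\sqrt{-K})$ is a function of $\tau$ and $K$. For $\alpha>1$, Eq.~(\ref{eq:basic}) gives $d^iV/da^i=O(a^{2-i})$ for $i\le2$. From
\[
\frac1\Phi=\int_0^1\left[1+\frac{V(sa)}{K}\right]^{-1/2}ds
\]
and the inverse function theorem, we obtain $\partial_\tau^i\partial_K^j(\Phi-1)=O(\tau^{2-i})$ for $i+j\le2$. Consequently
\begin{equation}
\Phi-1=O(\tau^2),\quad \dot\Phi=O(\tau),\quad \Phi'=O(r\tau),\quad
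\dot\Phi'=O(r),\quad \Phi''=O(\Delta).
\label{eq:Phi}
\end{equation}
We have $X=\tilde X(\Phi+\Psi)$ with $\Psi=\Phi'/\tilde\nu=r\tau\Phi'/B$. Hence
\begin{equation}
g-\tilde g=(\Phi^2-1)(\tilde g+u\otimes u)+(2\Phi\Psi+\Psi^2)\,\tilde e\otimes\tilde e .
\label{eq:diff}
\end{equation}

Let $\tilde e_A$ be unit vectors tangent to the shells. Equation~(\ref{eq:B}) gives $\dot B=O(1)$, $\tilde e(B)=O(r/\Delta)$ and $\tilde e_A(B)=O(1)$. Together with Eq.~(\ref{eq:Phi}), this yields
\begin{equation}
\Psi=O\!\left(\frac{r^2\tau^2}{\Delta}\right),\qquad
\dot\Psi,\ \tilde e_A(\Psi)=O(\tau),\qquad
\tilde e(\Phi),\ \tilde e(\Psi)=O\!\left(\frac{r\tau}{\Delta}\right).
\end{equation}
The explicit forms of $u$ and $\tilde e$ give $\tilde\nabla u=O(1/\tau)$ and $\tilde\nabla\tilde e=O(1/(r\tau))$. Since $r\tau/\Delta\le\sqrt\tau/2$, Eq.~(\ref{eq:diff}) implies
\begin{equation}
g-\tilde g=O(\tau^2),\qquad \tilde\nabla(g-\tilde g)=O(\sqrt\tau)
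\end{equation}
in the frame $(u,\tilde e,\tilde e_A)$. This frame is related to a fixed Minkowski frame by a bounded Lorentz transformation, so the same estimates hold for the Cartesian components. The metric and its first derivatives therefore extend continuously to the axis, where they take their Minkowski values. This proves the lemma.

For $r>r_b$, the axis is the center of the static metric, and the chart above is compatible with the Cartesian chart of Sec.~\ref{sec:bh}. Indeed, the dust frame has a bounded boost in both charts, so the Jacobian of the transition map is bounded. The transformation law of the Christoffel symbols then shows that this map is $C^2$.

\end{document}
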